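\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{notation}{Notation}[section]
\newtheorem{definition}[notation]{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[notation]{Theorem}
\newtheorem{theoremi}{Theorem}
\newtheorem{lemma}[notation]{Lemma}
\newtheorem{corollary}[notation]{Corollary}
\newtheorem{proposition}[notation]{Proposition}
\newtheorem{fact}[notation]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[notation]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\mult}{\mathsf{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ker}{\mathop{\mathrm{Ker}}\nolimits}

\begin{document}
\title[The maximum principle for quantum bounded symmetric domains]{Fock representations and the maximum principle for quantum bounded symmetric domains}
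\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D$ be an irreducible bounded symmetric domain and $\mathrm{Pol}(\D)_q$ ($0<q<1$) its quantized algebra of polynomials, introduced by Sinel'shchikov and Vaksman. We first prove that every bounded $*$-representation of this algebra is weakly contained in the Fock representation. We then prove the maximum principle: the Shilov ideal of the holomorphic polynomials is generated by one explicit quadratic element, and their $C^*$-envelope is a quantum homogeneous space of the isotropy group. These two problems from Vaksman's program had been solved for the domains of square matrices, by Giselsson and by Bershtein, Giselsson and Turowska. Our proof is uniform and includes the exceptional domains. It is based on Oya's treatment of a Fock module as the limit of a family of highest weight modules realized on one space. The expansion of this family at the limit determines the invariant elements of $\mathrm{Pol}(\D)_q$, and one member of the family is the Hardy space of the boundary.
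\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\begin{notation}
Throughout, $q$ is a real number with $0<q<1$. A representation of a $*$-algebra is a unital $*$-representation by bounded operators on a Hilbert space. Inner products are linear in the second variable.
\end{notation}

Let $\D$ be an irreducible bounded symmetric domain of rank $r$, in its Harish-Chandra realization. Sinel'shchikov and Vaksman \cite{SV} attached to $\D$ a $*$-algebra $\mathrm{Pol}(\D)_q$, which deforms the algebra of polynomials in $z$ and $\bar z$. It contains an algebra $\A$ of holomorphic polynomials, and it carries an action of a compact quantum group $L_q$, which deforms the isotropy group of the origin. It also has a distinguished representation $\pi_F$, the Fock representation. In Vaksman's function theory \cite{Va10}, the norm closure $C(\overline{\D})_q$ of the image of $\pi_F$ plays the role of the continuous functions on the closed domain. Two basic questions arise from this definition.
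\begin{itemize}
\item[(Q1)] Does every representation of $\mathrm{Pol}(\D)_q$ extend to $C(\overline{\D})_q$?
\item[(Q2)] What is the Shilov boundary of $\A$ in $C(\overline{\D})_q$?
\end{itemize}
The second question is understood in the sense of Arveson \cite{Ar69}. A closed ideal of $C(\overline{\D})_q$ is a \emph{boundary ideal} if the quotient map is completely isometric on $\A$. The largest boundary ideal is the \emph{Shilov ideal}, and the quotient by it is the \emph{$C^*$-envelope} of $\A$.

For the unit ball of $\mathbb{C}^n$, the representations were classified by Pusz and Woronowicz \cite{PW}, and (Q2) was answered by Vaksman \cite{Va03}. Proskurin and Turowska \cite{PT} answered (Q2) for $2\times2$ matrices, and Johansson and Turowska \cite{JT} for symmetric $2\times 2$ matrices. The strongest results known to us concern the unit ball of $n\times n$ matrices.

\begin{fact}[\cite{Gi}]
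For the $n\times n$ matrix ball, $C(\overline{\D})_q$ is the universal enveloping $C^*$-algebra of $\mathrm{Pol}(\D)_q$.
\end{fact}

\begin{fact}[\cite{BGT}]
For the $n\times n$ matrix ball, the $C^*$-envelope of $\A$ is the algebra of continuous functions on the quantum unitary group $U_q(n)$.
\end{fact}

Both proofs use a $*$-homomorphism from $\mathrm{Pol}(\D)_q$ to the quantized function algebra of $SU(2n)$. It reflects the fact that a contraction is a corner of a unitary matrix, and is special to type $A$. To our knowledge, (Q1) and (Q2) have remained open for symmetric matrices, skew-symmetric matrices and Lie balls (outside small dimensions), and for the two exceptional domains.

We answer both questions for every $\D$. Our first result is the following.

\begin{theoremi}\label{i1}
For every representation $\pi$ of $\mathrm{Pol}(\D)_q$ and every $y\in\mathrm{Pol}(\D)_q$, we have $\|\pi(y)\|\leq\|\pi_F(y)\|$.
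\end{theoremi}

This is Theorem \ref{universal} in the text. To state the second result, let $z_\beta$ ($\beta\in\Sigma$) be the holomorphic coordinates, normalized as in Definition \ref{pol}, and let $Q$ and $t$ be the powers of $q$ given in Notation \ref{roots}.

\begin{theoremi}\label{i2}
The Shilov ideal of $\A$ in $C(\overline{\D})_q$ is the closed ideal $J$ generated by
$$1+t^{-1}+\dots+t^{1-r}-(1-Q)\sum_{\beta\in\Sigma}z_\beta z_\beta^*.$$
Every representation of $C(\overline{\D})_q/J$ has the unique extension property with respect to $\A$. Moreover, $C(\overline{\D})_q/J$ embeds equivariantly in $C(L_q)$.
\end{theoremi}

This combines Theorems \ref{maximum} and \ref{embedding}; the latter gives the embedding by an explicit formula. The generator of $J$ expresses the classical fact that the Shilov boundary consists of the points of $\overline{\D}$ of largest Euclidean length. Together, Theorems \ref{i1} and \ref{i2} give a von Neumann inequality: in any representation, the norm of a matrix of holomorphic polynomials is at most its norm on the boundary. We also determine all $L_q$-invariant ideals (Corollary \ref{ideals}). We do not classify the irreducible representations, which \cite{Gi} does for square matrices.

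We now describe the method. In \cite[Section 3]{Oya}, Oya realizes the duals of the Verma modules on the single space $U_q(\mathfrak{n}^+)$. A Chevalley generator $E_i$ acts there as left multiplication minus $q^{2(\lambda,\alpha_i)}$ times a twisted right multiplication. When the highest weight $\lambda$ tends to infinity, only left multiplication survives. By \cite{KOY}, \cite{Sa} and \cite{Ta}, the limit is a Fock module of the quantized function algebra. Oya studies this module by comparing it with the modules of large finite weight.

We make the same comparison for $\A$, with a variable $v$ in place of $q^{2(\lambda,\alpha_i)}$. Applying the deformed multiplications to $1$ gives an operator $D_v$ on $\A$ with $D_0=\id$, which we diagonalize in Section \ref{sec3}. We then use it in two ways.

First, the Taylor coefficients of $D_v$ at $v=0$ generate the invariant part of $\mathrm{Pol}(\D)_q$. This leads to an explicit difference operator, which controls the spectrum of the invariants in any representation and gives Theorem \ref{i1} (Section \ref{sec4}).

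Second, for one value $v_0$ the operator $D_{v_0}$ compares the Fock inner product with that of the Hardy space of the boundary. It follows that the Fock module is a compression of a multiple of the Hardy module, which gives the maximum principle (Section \ref{sec5}).

Several ingredients have precedents. The eigenvalue formula for $D_v$ is a $q$-analogue of the formula of Faraut and Kor\'anyi \cite{FK}; for square matrices see Shklyarov and Zhang \cite{SZ}. The eigenvalues of the invariants were studied by Bershtein, Kolisnyk and Vaksman \cite{BKV}, and our identities for them are forms of Okounkov's binomial formula \cite{Ok}. We prove the versions that we need. The difference operator is found from its zeros, as in Knop and Sahi \cite{KS}. The ladder argument of Section \ref{sec4} is a higher rank form of the one in \cite{PW}. The compression in Section \ref{sec5} follows the usual pattern of reproducing kernel models; see \cite{AE}.

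\section{Preliminaries: the quantum bounded symmetric domains}

\subsection{The algebra of holomorphic polynomials}

\begin{notation}\label{roots}
Let $\mathfrak{g}$ be a complex simple Lie algebra. Normalize the invariant form so that short roots have square length $2$, and let $\rho$ be the half-sum of the positive roots. Fix a simple root $\alpha_\circ$ which has coefficient $1$ in the highest root. Such pairs $(\mathfrak{g},\alpha_\circ)$ correspond to the irreducible bounded symmetric domains. Let $\mathfrak{l}$ be the Levi subalgebra obtained by omitting $\alpha_\circ$, and $\Sigma$ the set of positive roots which involve $\alpha_\circ$.

Let $\gamma_1,\dots,\gamma_r\in\Sigma$ be Harish-Chandra's strongly orthogonal roots, starting from the highest root $\gamma_1$. These roots and $\alpha_\circ$ are long, and
\begin{equation}\label{rho}
\langle\rho,\gamma_j^\vee\rangle=\langle\rho,\gamma_1^\vee\rangle-(j-1)a.
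\end{equation}
Here $a=2,1,4$ for rectangular, symmetric and skew-symmetric matrices, $a=n-2$ for the Lie ball of dimension $n\geq3$, and $a=6,8$ in types $E_6,E_7$. If $r=1$, we take $a=2$. Set
$$Q:=q^{(\gamma_1,\gamma_1)},\qquad t:=Q^{a/2}.$$

Let $\Lambda$ be the set of integer sequences $\n=(n_1\geq\dots\geq n_r\geq0)$. Write $|\n|=\sum_j n_j$, and let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of $\mathbb{Z}^r$. We put
$$x(\n)=(x_1(\n),\dots,x_r(\n)),\qquad x_j(\n):=Q^{n_j}t^{1-j}.$$
Note that $0<x_1(\n)<\dots<x_r(\n)\leq t^{1-r}$, and that $x(\Lambda)$ is Zariski dense in $\mathbb{C}^r$.
\end{notation}

Let $U_q(\mathfrak{l})\subset U_q(\mathfrak{g})$ be the Levi subalgebra, including the whole Cartan part. We use the coproduct $E_i\mapsto E_i\otimes1+K_i\otimes E_i$, $F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i$ and the involution $E_i^*=K_iF_i$, $K_i^*=K_i$. The finite dimensional unitary modules with weights in the weight lattice of $\mathfrak{g}$ are the representations of a compact quantum group $L_q$.

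We recall some standard facts; see \cite[Chapter 2]{NT}. The quantum group $L_q$ is coamenable, that is, the counit is bounded and the Haar state is faithful on $C(L_q)$. Its representations have a braiding $c$ with the following properties.
\begin{itemize}
\item[(B1)] $c_{M,M'}^*=c_{M',M}$.
\item[(B2)] If $f,f'$ have weights $\lambda,\lambda'$, then $c(f\otimes f')$ is $q^{(\lambda,\lambda')}f'\otimes f$ plus terms whose second factor is obtained from $f$ by lowering operators. There are no such terms if $f$ is a lowest weight vector.
\item[(B3)] Let $M,M'$ be simple with highest weights $\lambda,\lambda'$. On a summand of $M\otimes M'$ with highest weight $\nu$, the double braiding is the scalar $q^{C(\nu)-C(\lambda)-C(\lambda')}$, where $C(\nu)=(\nu,\nu+2\rho)$.
\end{itemize}

\begin{definition}
Let $V$ be the simple module with highest weight $\gamma_1$. Its weights are the elements of $\Sigma$, each of multiplicity one, and the lowest is $\alpha_\circ$. Fix an orthonormal weight basis $\{z_\beta\}_{\beta\in\Sigma}$, and let $u=(u_{\alpha\beta})$ be the unitary matrix of coefficients of $V$. Put $\sigma:=c_{V,V}$ and write
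$$\sigma(z_\beta\otimes z_{\alpha'})=\sum_{\alpha,\beta'}\sigma^{\alpha\beta'}_{\beta\alpha'}\,z_\alpha\otimes z_{\beta'}.$$
The algebra of holomorphic polynomials is the quotient $\A$ of the tensor algebra of $V$ by the ideal generated by $\Ker(1+\sigma)$.
\end{definition}

\begin{fact}[{\cite[Chapter 2]{Va10}; see also \cite{HK}, \cite{Zw}}]\label{schmid}
The only negative eigenvalue of $\sigma$ is $-1$. We have $\A=\bigoplus_{\n\in\Lambda}\A_\n$, where $\A_\n$ lies in degree $|\n|$ and is simple with highest weight $\sum_jn_j\gamma_j$.
\end{fact}

At $q=1$ this is the decomposition of the symmetric algebra due to Schmid \cite{Sch}. We denote the projection onto $\A_\n$ by $P_\n$, and put $P_\n=0$ for $\n\notin\Lambda$.

\begin{lemma}\label{pieri}
The multiplicity of $\A_\n$ in $V\otimes\A_\m$ is at most one. It is zero unless $\n=\m+\epsilon_j$ for some $j$.
\end{lemma}
\begin{proof}
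The multiplicity is at most that of the weight $\sum_j(n_j-m_j)\gamma_j$ in $V$. The $\gamma_j$ are orthogonal long roots, so this weight lies in $\Sigma$ only if it is one of the $\gamma_j$.
\end{proof}

The tensor algebra is a Hopf algebra in the braided category, with $V$ primitive. The elements of $\Ker(1+\sigma)$ are primitive, so $\A$ is a braided Hopf algebra as well. We write $\mult$, $\Delta$, $S$ for its product, coproduct and antipode, $N$ for the degree operator, and $G\star G':=\mult(G\otimes G')\Delta$ for convolution. Define operators $\partial_\alpha$ and $T_{\alpha\beta}$ on $\A$ by
$$\Delta f=1\otimes f+\sum_\alpha z_\alpha\otimes\partial_\alpha f+\cdots,\qquad c(f\otimes z_\beta)=\sum_\alpha z_\alpha\otimes T_{\alpha\beta}(f),$$
where the omitted terms have first factor of degree at least $2$.

The braided symmetrizers on $V^{\otimes n}$ are self-adjoint by (B1). They define an invariant Hermitian form on $\A$, which extends the inner product of $V$ and satisfies
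\begin{equation}\label{form}
\langle1,1\rangle=1,\qquad\langle ff',g\rangle=\langle f\otimes f',\Delta g\rangle.
\end{equation}

\subsection{The $*$-algebra and its Fock representation}

\begin{definition}\label{pol}
The $*$-algebra $\Pol=\mathrm{Pol}(\D)_q$ is generated by $\A$ subject to the relations
\begin{equation}\label{wick}
z_\alpha^*z_\beta=\delta_{\alpha\beta}+\sum_{\alpha',\beta'}\sigma^{\alpha\beta'}_{\beta\alpha'}\,z_{\beta'}z_{\alpha'}^*.
\end{equation}
\end{definition}

\begin{remark}
In \cite{SV} and \cite{Va10} the cross relations are given by the universal $R$-matrix of $U_q(\mathfrak{g})$. On the generators it reduces to the $R$-matrix of $U_q(\mathfrak{l})$ and a constant term, which is \eqref{wick}. We have rescaled the generators to make the constant $1$. For the disc, \eqref{wick} reads $z^*z=1+q^2zz^*$.
\end{remark}

Induction on the degree gives
\begin{equation}\label{wick2}
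z_\alpha^*f=\partial_\alpha f+\sum_\beta T_{\alpha\beta}(f)z_\beta^*\qquad(f\in\A).
\end{equation}
Hence $\Pol$ is spanned by the products $fg^*$ with $f,g\in\A$. Let $\Pol_{\leq d}$ be the span of those with $\deg f,\deg g\leq d$. Then $\Pol_{\leq d}\Pol_{\leq e}\subset\Pol_{\leq d+e}$.

The formula $\varrho(z_\beta)=\sum_\alpha z_\alpha\otimes u_{\alpha\beta}$ defines a coaction $\varrho$ of $L_q$ on the $*$-algebra $\Pol$. We denote the subalgebra of invariants by $\Pol^L$.

\begin{fact}[{\cite[Chapter 2]{Va10}}]\label{fock}
The form \eqref{form} is positive definite. Let $\F$ be the completion of $\A$. There is a representation $\pi_F$ of $\Pol$ on $\F$ in which $z_\alpha$ acts by left multiplication and $z_\alpha^*$ by $\partial_\alpha$.
\end{fact}

A short proof is included in Remark \ref{reprove}. We write $\T=C(\overline{\D})_q$ for the norm closure of $\pi_F(\Pol)$, and often omit $\pi_F$ from the notation. On $\T$, the coaction is implemented by the unitary representation of $L_q$ on $\F$, which commutes with every $P_\n$.

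Let $B_\m$ be an orthonormal basis of $\A_\m$. By \eqref{form}, for every linear operator $G$ on $\A$ we have
\begin{equation}\label{conv}
\sum_{f\in B_\m}\pi_F(f)\,G\,\pi_F(f)^*=P_\m\star G.
\end{equation}

\section{The isomorphism $\Pol^L\simeq\mathbb{C}[x_1,\dots,x_r]^{\mathfrak{S}_r}$}\label{sec3}

\subsection{The operators $D_v$}

\begin{definition}
For a scalar or an indeterminate $v$, set
$$D_v:=\id\star(v^NS),\qquad D'_v:=(v^NS)\star\id.$$
\end{definition}

Let $z\in V$ and $f\in\A$. Since $z$ is primitive and $S\mult=\mult c(S\otimes S)$, the naturality of the braiding gives
\begin{equation}\label{rec}
\begin{aligned}
D_v(zf)&=z\,D_v(f)-v\,\mult c(z\otimes D_vf),\\
D'_v(fz)&=D'_v(f)\,z-v\,\mult c(D'_vf\otimes z).
\end{aligned}
\end{equation}
Thus $D_v(z_{\beta_1}\cdots z_{\beta_n})$ is obtained by applying to $1$ a product of operators of the form ``left multiplication minus $v$ times braided right multiplication''. These are the counterparts of the operators of \cite[Section 3]{Oya}, and $v=0$ corresponds to infinite highest weight.

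\begin{lemma}\label{content}
The antipode acts on $\A_\n$ by $(-1)^{|\n|}\theta_\n$ with $\theta_\n>0$. If $\n=\m+\epsilon_j$, then
$$P_\n\mult c=x_j(\m)\,P_\n\mult$$
both on $V\otimes\A_\m$ and on $\A_\m\otimes V$.
\end{lemma}
\begin{proof}
In degree $n$, the map $(-1)^nS$ is induced by a product of copies of $\sigma$, so it is invertible. By Schur's lemma it acts on $\A_\n$ by a scalar $\theta_\n\neq0$. The identity $S\mult=\mult c(S\otimes S)$ gives
$$P_\n\mult c=(\theta_\n/\theta_\m)P_\n\mult$$
on both spaces. If $P_\n\mult$ vanishes on them, the last assertion is trivial. Otherwise we apply this equality twice. By (B3) and \eqref{rho},
$$(\theta_\n/\theta_\m)^2=Q^{2m_j-(j-1)a}=x_j(\m)^2.$$
Since $\A$ is generated by $V$, every $\n\neq0$ occurs in this way for some $j$. Hence all $\theta_\n$ are real, and it remains to prove that they are positive.

The matrix $\sigma$ depends continuously on $q\in(0,1]$ and is the flip at $q=1$. By Fact \ref{schmid}, $\Ker(1+\sigma)$ is its negative spectral subspace, and so varies continuously. The degree $n$ part of the defining ideal of $\A$ is therefore the image of a continuous family of linear maps. It has constant dimension by Fact \ref{schmid}. Thus the degree $n$ parts of $\A$ form a vector bundle over $(0,1]$. On this bundle $(-1)^nS$ is continuous, has real non-zero eigenvalues, and is the identity at $q=1$. So its eigenvalues are positive.
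\end{proof}

\begin{proposition}\label{eigen}
Both $D_v$ and $D'_v$ act on $\A_\n$ by the scalar
$$(v)_\n:=\prod_{j=1}^r\prod_{k=0}^{n_j-1}(1-vQ^kt^{1-j}).$$
\end{proposition}
\begin{proof}
Both operators are module maps, so they act on $\A_\n$ by scalars. For $\n\neq0$, choose $\m=\n-\epsilon_j$ such that $P_\n\mult\neq0$ on $V\otimes\A_\m$, and hence on $\A_\m\otimes V$. By \eqref{rec} and Lemma \ref{content}, the scalar for $\n$ is $1-vx_j(\m)$ times the scalar for $\m$. Induction completes the proof.
\end{proof}

\begin{remark}\label{reprove}
The coefficient of $v$ in $D'_v$ is $-\sum_\beta z_\beta\partial_\beta$. Hence $\sum_\beta z_\beta\partial_\beta$ acts on $\A_\n$ by
\begin{equation}\label{k1}
\frac{1}{1-Q}\sum_{j=1}^r\bigl(t^{1-j}-x_j(\n)\bigr).
\end{equation}
This number is bounded, and is positive for $\n\neq0$. For $f\in\A_\n$, its product with $\langle f,f\rangle$ equals $\sum_\beta\langle\partial_\beta f,\partial_\beta f\rangle$. By induction on the degree the form is positive definite, and the $\partial_\beta$ are bounded. The relation \eqref{wick} for these operators is the braided Leibniz rule. This recovers Fact \ref{fock}.
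\end{remark}

\subsection{The invariant elements}

An element of $\Pol^L$ acts on each $\A_\n$ by a scalar. Let $p_d=x_1^d+\dots+x_r^d$ denote the power sums.

\begin{theorem}\label{invariants}
There is an algebra isomorphism from $\mathbb{C}[x_1,\dots,x_r]^{\mathfrak{S}_r}$ onto $\Pol^L$ under which $\phi$ acts on $\A_\n$ by $\phi(x(\n))$. The polynomials of degree at most $d$ correspond to $\Pol^L\cap\Pol_{\leq d}$, and real polynomials correspond to self-adjoint elements. We have
\begin{equation}\label{p1}
p_1=1+t^{-1}+\dots+t^{1-r}-(1-Q)\sum_\beta z_\beta z_\beta^*.
\end{equation}
\end{theorem}
\begin{proof}
Put $k_\m:=\sum_{f\in B_\m}ff^*$. The modules $\A_\m$ are simple and pairwise non-isomorphic, so the $k_\m$ with $|\m|\leq d$ span $\Pol^L\cap\Pol_{\leq d}$. If $|\n|\leq|\m|$, then $k_\m$ acts on $\A_\n$ by $\delta_{\m\n}$. Hence the $k_\m$ are linearly independent and $\pi_F$ is injective on $\Pol^L$. In particular, $\Pol^L$ is commutative.

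By \eqref{conv}, we have $D'_v=\sum_\m(-v)^{|\m|}\theta_\m\pi_F(k_\m)$. So the coefficient of $v^d$ in the formal series $\log D'_v$ comes from $\Pol^L\cap\Pol_{\leq d}$. By Proposition \ref{eigen}, this coefficient acts on $\A_\n$ by
$$\frac{p_d(x(\n))-p_d(x(0))}{d(1-Q^d)}.$$
Thus every symmetric polynomial of degree at most $d$ is realized by an element of $\Pol^L\cap\Pol_{\leq d}$. The resulting map is injective because $x(\Lambda)$ is Zariski dense. Both spaces have dimension $\#\{\m\in\Lambda:|\m|\leq d\}$, so it is bijective. The assertion on adjoints can be checked in $\pi_F$, and \eqref{p1} follows from \eqref{k1}.
\end{proof}

From now on we identify $\Pol^L$ with the symmetric polynomials.

\subsection{A difference operator}

We call a family $(y_\beta)_{\beta\in\Sigma}$ in $\Pol$ \emph{covariant} if $\varrho(y_\beta)=\sum_\alpha y_\alpha\otimes u_{\alpha\beta}^*$. The basic example is $(z_\beta^*)$. For a covariant family, $\sum_\beta z_\beta\phi y_\beta$ is invariant whenever $\phi$ is, and $f\mapsto\sum_\beta z_\beta\otimes y_\beta f$ is a module map $\A\to V\otimes\A$. By Lemma \ref{pieri}, we have $y_\beta\A_\n\subset\bigoplus_j\A_{\n-\epsilon_j}$.

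\begin{proposition}\label{difference}
\begin{itemize}
\item[(i)] The operator $\sum_\beta z_\beta P_{\n-\epsilon_j}z_\beta^*$ acts on $\A_\n$ by $b_j(x(\n))$, where
$$b_j(x):=\frac{t^{1-r}-x_j}{1-Q}\prod_{i\neq j}\frac{x_j-tx_i}{x_j-x_i}.$$
This number is non-zero if and only if $\n-\epsilon_j\in\Lambda$.
\item[(ii)] For a covariant family $(y_\beta)$, there are polynomials $G_1,\dots,G_r$ with a common constant term such that
$$P_{\n-\epsilon_j}\,y_\beta P_\n=G_j(x(\n))\,P_{\n-\epsilon_j}\,z_\beta^*P_\n\quad\text{for all }\n,j,\beta.$$
\end{itemize}
\end{proposition}
\begin{proof}
Let $b^y_j(\n)$ be the scalar by which $\sum_\beta z_\beta P_{\n-\epsilon_j}y_\beta$ acts on $\A_\n$. By Theorem \ref{invariants}, there is an integer $e$ with the following property: for every symmetric polynomial $\phi$, the function
$$\n\mapsto\sum_jb_j^y(\n)\,\phi(x(\n-\epsilon_j))$$
is a symmetric polynomial in $x=x(\n)$ of degree at most $\deg\phi+e$. For $y_\beta=z_\beta^*$ we may take $e=1$.

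We have $p_1(x(\n-\epsilon_j))=p_1(x)+(Q^{-1}-1)x_j$. Taking powers of $p_1$ for $\phi$, we see that $M_d:=\sum_jb^y_jx_j^d$ is a symmetric polynomial of degree at most $d+e$. Let $e_s$ denote the elementary symmetric polynomials. Then
$$H(w;x):=\sum_ib_i^y\prod_{k\neq i}(w-x_k)=\sum_{0\leq d\leq s\leq r-1}(-1)^{s-d}w^{r-1-s}e_{s-d}M_d$$
is a polynomial of total degree at most $r-1+e$, symmetric in $x$. Put $H_j(x):=H(x_j;x)$. The $H_j$ are permuted by $\mathfrak{S}_r$, and on $x(\Lambda)$ we have
$$H_j=b_j^y\prod_{k\neq j}(x_j-x_k).$$

Now $b_j^y(\n)=0$ when $\n-\epsilon_j\notin\Lambda$. The points $x(\n)$ with $n_r=0$ are Zariski dense in the hyperplane $x_r=t^{1-r}$, so $H_r$ vanishes there. If $r\geq2$, the points with $n_1=n_2$ are dense in the hyperplane $x_1=tx_2$, so $H_1$ vanishes there. By symmetry, $H_j$ is divisible by $(t^{1-r}-x_j)\prod_{i\neq j}(x_j-tx_i)$. Therefore
\begin{equation}\label{by}
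b_j^y(\n)=G_j(x(\n))\,b_j(x(\n)),
\end{equation}
where the polynomials $G_j$ have degree at most $e-1$ and are permuted by $\mathfrak{S}_r$. In particular, they have a common constant term.

For $y_\beta=z_\beta^*$, the $G_j$ are one constant. At $\n=\epsilon_1$ we have $b_1^y=1$, and the product defining $b_1(x(\epsilon_1))$ telescopes to $1$. So the constant is $1$. Next, $x_j(\n)=t^{1-r}$ holds only if $j=r$ and $n_r=0$. For $i\neq j$, the equality $x_j(\n)=tx_i(\n)$ holds only if $i=j+1$ and $n_j=n_{j+1}$. This proves (i).

By (i) and Lemma \ref{pieri}, the module map $\A_\n\to V\otimes\A_{\n-\epsilon_j}$ defined by $(y_\beta)$ is a multiple of the one defined by $(z_\beta^*)$. By \eqref{by}, the multiple is $G_j(x(\n))$. This proves (ii).
\end{proof}

\section{The universality of the Fock representation}\label{sec4}

\begin{notation}
We regard the characters of $\Pol^L$ as multisets $x$ of $r$ complex numbers. The self-adjoint characters are the multisets stable under complex conjugation, and $(p_1,\dots,p_r)$ identifies them with $\mathbb{R}^r$. In a representation $\pi$ of $\Pol$, the words \emph{spectrum}, \emph{eigenvector} and \emph{spectral measure} refer to the commuting self-adjoint operators $\pi(p_1),\dots,\pi(p_r)$.

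Let $\overline{\Lambda}$ be the set of sequences $\infty\geq n_1\geq\dots\geq n_r\geq0$, and put $Q^\infty=0$. The spectrum of $\pi_F$ is $X:=x(\overline{\Lambda})$.
\end{notation}

Suppose that $x$ lies in the spectrum of $\pi$. Extend the character $x$ to a state of the $C^*$-algebra generated by $\pi(\Pol)$. The cyclic vector of its GNS representation is an eigenvector with eigenvalue $x$. We will use this several times.

For a multiset $x$, define the rational function
$$R_x(w):=\frac{t^{1-r}-w}{(1-Q)(1-t)\,w}\left(\prod_{i=1}^r\frac{w-tx_i}{w-x_i}-t^r\right).$$
All its poles are elements of $x$. If $w$ is an element of $x$, let $x^w$ be the multiset obtained by replacing one copy of $w$ by $Q^{-1}w$.

Let $\phi$ be a symmetric polynomial. Write it as a polynomial in $p_1,\dots,p_r$, and let $\phi_x(w)$ be the result of substituting $p_k(x)+(Q^{-k}-1)w^k$ for $p_k$. Then $\phi_x(w)=\phi(x^w)$ for $w\in x$. We claim that
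\begin{equation}\label{contour}
\Bigl(\sum_\beta z_\beta\phi z_\beta^*\Bigr)(x)=\frac{1}{2\pi i}\oint R_x(w)\phi_x(w)\,dw,
\end{equation}
where the contour is a large circle. Indeed, for $x\in x(\Lambda)$ the function $R_x$ has residue $b_j(x)$ at $x_j$, so \eqref{contour} follows from Proposition \ref{difference} (i). Both sides are polynomials in $x$, so it holds for all $x$.

There are positive numbers $\omega_\beta$ such that $\sum_\beta\omega_\beta u_{\alpha\beta}^*u_{\alpha'\beta}=\delta_{\alpha\alpha'}\omega_\alpha$; they come from the unitarization of the conjugate of $u$. Hence
$$\Psi(\phi):=\sum_\beta\omega_\beta z_\beta^*\phi z_\beta$$
is invariant for all $\phi\in\Pol^L$.

\begin{lemma}\label{ladder}
Let $\pi$ be a representation of $\Pol$ and $\eta$ a unit eigenvector with eigenvalue $x$.
\begin{itemize}
\item[(i)] If $w$ is a pole of $R_x$, then there are an eigenvector $\eta'$ with eigenvalue $x^w$ and a root $\beta$ such that $\langle\eta,\pi(z_\beta)\eta'\rangle\neq0$.
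\item[(ii)] Let $\nu_x$ be the sum of the spectral measures of the vectors $\omega_\beta^{1/2}\pi(z_\beta)\eta$. Then $\nu_x$ depends only on $x$. If $x\in X$, it is supported in $X$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the fact that a compactly supported measure on $\mathbb{R}^r$ is determined by its moments.

(i) Let $\mu$ be the sum of the spectral measures of the vectors $\pi(z_\beta)^*\eta$. Then $\int\phi\,d\mu$ is given by \eqref{contour}. Push $\mu$ forward to $\mathbb{R}$ by the function $(p_1-p_1(x))/(Q^{-1}-1)$. The $k$-th moment of the image is $\frac{1}{2\pi i}\oint R_x(w)w^k\,dw$. So $R_x$ differs by a constant from the Cauchy transform of a positive measure on $\mathbb{R}$. Consequently, its poles are real and simple, and its residues are positive.

The points $x^w$ attached to the poles are thus distinct points of $\mathbb{R}^r$. By \eqref{contour}, $\mu$ is a combination of the point masses at these points, with the residues as coefficients. So for each pole $w$ there is a $\beta$ such that the component $\eta'$ of $\pi(z_\beta)^*\eta$ in the eigenspace of $x^w$ is non-zero. Then $\langle\eta,\pi(z_\beta)\eta'\rangle=\|\eta'\|^2$.

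(ii) We have $\int\phi\,d\nu_x=\Psi(\phi)(x)$, which depends only on $x$. If $x\in X$, we may therefore compute $\nu_x$ in a representation of $\T$, whose spectrum lies in $X$.
\end{proof}

\begin{proposition}\label{spectrum}
The spectrum of every representation of $\Pol$ is contained in $X$.
\end{proposition}
\begin{proof}
It suffices to show that the eigenvalue $x$ of an eigenvector lies in $X$. As long as the current eigenvalue has a non-zero pole, apply Lemma \ref{ladder} (i). Each step keeps the number of non-zero coordinates and multiplies their product by $Q^{-1}$. The coordinates stay bounded, because $\pi(p_1),\dots,\pi(p_r)$ are bounded. So we arrive, after finitely many steps, at an eigenvalue $x'$ such that $R_{x'}$ has no non-zero pole.

Let $\ell(w)$ be the multiplicity of $w\neq0$ in $x'$. The absence of poles means that
$$\ell(w)\leq\delta_{w,t^{1-r}}+\ell(t^{-1}w).$$
Since $\ell$ vanishes for large $|w|$, it is supported on $\{t^{1-r+k}:k\geq0\}$, and
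$$1\geq\ell(t^{1-r})\geq\ell(t^{2-r})\geq\cdots.$$
Hence $x'=x(\infty,\dots,\infty,0,\dots,0)\in X$.

Now we go back along the chain. Let $\eta,\eta'$ be consecutive eigenvectors, so that $\langle\eta,\pi(z_\beta)\eta'\rangle\neq0$. The spectral measure of $\pi(z_\beta)\eta'$ has an atom at the eigenvalue of $\eta$. If the eigenvalue of $\eta'$ lies in $X$, then so does that of $\eta$, by Lemma \ref{ladder} (ii). Thus $x\in X$.
\end{proof}

\begin{theorem}\label{universal}
The algebra $\T$ is the universal enveloping $C^*$-algebra of $\Pol$.
\end{theorem}
\begin{proof}
By Proposition \ref{spectrum}, $\|\pi(\phi)\|\leq\|\pi_F(\phi)\|$ for every representation $\pi$ and every $\phi\in\Pol^L$. By \eqref{p1}, the generators are bounded independently of $\pi$. So the universal $C^*$-algebra $\mathcal{U}$ exists, and the surjection $\pi_F:\mathcal{U}\to\T$ is isometric on the closure of $\Pol^L$.

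By universality, $\varrho$ extends to a $*$-homomorphism $\mathcal{U}\to\mathcal{U}\otimes C(L_q)$. It is injective, since the counit gives a left inverse. Composing it with the Haar state, which is faithful, we get a faithful conditional expectation $E$ onto the closure of $\Pol^L$. The same construction gives an expectation on $\T$, again written $E$, and $\pi_FE=E\pi_F$. If $\pi_F(y)=0$, then $\pi_F(E(y^*y))=0$. Hence $E(y^*y)=0$, and $y=0$.
\end{proof}

We call a closed ideal $I\subset\T$ \emph{invariant} if $\varrho$ descends to $\T/I$. As in the proof above, the expectation on $\T/I$ is then faithful. The invariant part of $\T$ is $C(X)$. For $1\leq k\leq r$, put
$$X_k:=\{x(\n):\n\in\overline{\Lambda},\ n_k=\infty\},$$
and put $X_0:=X$. Let $J_k$ be the closed ideal of $\T$ generated by the elements of $C(X)$ which vanish on $X_k$. The following corollary is a counterpart of Upmeier's composition series for Toeplitz algebras \cite{Up}.

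\begin{corollary}\label{ideals}
The proper invariant ideals of $\T$ are $0=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_r$. For $k\geq1$, with $P_{k,M}:=\sum_{n_k\geq M}P_\n$, we have
\begin{equation}\label{Jk}
J_k=\{y\in\T:\lim_{M\to\infty}\|yP_{k,M}\|=0\}.
\end{equation}
\end{corollary}
\begin{proof}
The right-hand side $J'_k$ of \eqref{Jk} is a closed two-sided ideal, because the generators change $n_k$ by at most one. An element of $C(X)$ lies in $J'_k$ exactly when it vanishes on $X_k$. So $J_k\subset J_k'$, and the spectrum of the invariants in $\T/J_k$ is $X_k$. The ideal $J_k$ is invariant, being generated by invariant elements. The projections $P_{k,M}$ commute with $L_q$, so $E(J_k')\subset J_k'$. If $y\in J_k'$, then $E(y^*y)\in J_k$, and hence $y\in J_k$ by faithfulness. This proves \eqref{Jk}.

Let $I$ be a proper invariant ideal, and $Y\subset X$ the spectrum of the invariants in $\T/I$. Take $\m,\n\in\overline{\Lambda}$ with $\n=\m+\epsilon_j$ and $n_j<\infty$. The residue of $R_{x(\n)}$ at $x_j(\n)$ is non-zero, by the same check as in Proposition \ref{difference} (i). So $x(\n)\in Y$ implies $x(\m)\in Y$, by Lemma \ref{ladder} (i). That lemma, applied in a representation of $\T$, also shows that $\nu_{x(\m)}$ has an atom at $x(\n)$. So $x(\m)\in Y$ implies $x(\n)\in Y$, by Lemma \ref{ladder} (ii).

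Since $Y$ is closed and non-empty, it follows that $Y=X_k$ for some $k$. Then $J_k\subset I$. If $y\in I$, then $E(y^*y)$ lies in $I$, so it vanishes on $X_k$. Hence $y\in J_k$.
\end{proof}

\section{The maximum principle}\label{sec5}

\subsection{The main theorem}

Put $J:=J_r$. The set $X_r$ is the single point $0=(0,\dots,0)$, which is the only zero of $p_1$ on $X$. So $J$ is generated by the element \eqref{p1}. By Corollary \ref{ideals}, $\T/J$ is the only non-zero quotient of $\T$ on which $L_q$ acts ergodically.

\begin{theorem}[Maximum principle]\label{maximum}
\begin{itemize}
\item[(i)] The quotient map $\T\to\T/J$ is completely isometric on $\A$.
\item[(ii)] Let $\pi$ be a representation of $\T$ with $\pi(J)=0$. Then $\pi$ is the only unital completely positive map on $\T$ which agrees with $\pi$ on $\A$.
\item[(iii)] The ideal $J$ is the Shilov ideal of $\A$.
\end{itemize}
\end{theorem}

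For square matrices we have $Q=t=q^2$. In that case the relation $p_1=0$ is a weighted trace of the relations in \cite{BGT} which say that the matrix of coordinates is unitary.

\subsection{The Hardy space}

Define an invariant state on $\T$ by $\tau(y):=E(y)(0)$. It vanishes on $J$. By Schur's lemma there are numbers $h_\n\geq0$, with $h_0=1$, such that
$$\tau(f^*g)=h_\n\langle f,g\rangle\qquad(f\in\A,\ g\in\A_\n).$$
Write $h:=h_{\epsilon_1}$. For the lowest weight vector $z=z_{\alpha_\circ}$, the relation \eqref{wick} reads $z^*z=1+Qzz^*$, by (B2). Hence $h\geq1$. Set
$$v_0:=1-h^{-1}\in[0,1),\qquad\kappa_\beta:=h^{-1}\tau(z_\beta z_\beta^*).$$
For $\alpha\neq\beta$, we have $\tau(z_\alpha z_\beta^*)=\tau(z_\beta^*z_\alpha)=0$ by weight considerations. Applying $\tau$ to \eqref{wick}, we obtain
\begin{equation}\label{trace}
\sum_{\beta}\kappa_\beta\,\sigma^{\alpha\beta}_{\alpha'\beta}=v_0\,\delta_{\alpha\alpha'}.
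\end{equation}

\begin{lemma}\label{kms}
For $y\in\Pol$ and $\beta\in\Sigma$, we have $\tau(yz_\beta^*)=\kappa_\beta\,\tau(z_\beta^*y)$.
\end{lemma}
\begin{proof}
We prove the adjoint statement $\tau(z_\beta y)=\kappa_\beta\tau(yz_\beta)$. Since $\tau$ is invariant, both sides depend only on the isotypic component of $y$ of the type conjugate to $V$. This component is spanned by the members of covariant families. So let $(y_\alpha)$ be such a family.

Let $G_j$ be the polynomials of Proposition \ref{difference} (ii) and $g$ their constant term. Then
$$y_\alpha-gz_\alpha^*=\sum_{j=1}^r\sum_{\n}\bigl(G_j(x(\n))-g\bigr)P_{\n-\epsilon_j}z_\alpha^*P_\n.$$
For each $j$, the inner sum is an orthogonal direct sum of operators. Moreover, $x(\n)\to0$ uniformly as $n_r\to\infty$. Hence $y_\alpha-gz_\alpha^*\in J$, by \eqref{Jk}. We are reduced to the case $y=z_\alpha^*$, where the statement holds by the definition of $\kappa_\beta$.
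\end{proof}

\begin{proposition}\label{hardy}
For all $\n\in\Lambda$, we have $h_\n\,(v_0)_\n=1$. In particular, $(v_0)_\n>0$.
\end{proposition}
\begin{proof}
Let $\n\neq0$. Choose $\m=\n-\epsilon_j$, $f\in\A_\m$, $g\in\A_\n$ and $\alpha\in\Sigma$ with $\langle z_\alpha f,g\rangle\neq0$. Note that $T_{\alpha\beta}(g)\in\A_\n$. By \eqref{wick2} and Lemma \ref{kms},
\begin{align*}
h_\n\langle z_\alpha f,g\rangle=\tau(f^*z_\alpha^*g)
&=\tau(f^*\partial_\alpha g)+\sum_\beta\tau\bigl(f^*T_{\alpha\beta}(g)z_\beta^*\bigr)\\
&=h_\m\langle z_\alpha f,g\rangle+h_\n\sum_\beta\kappa_\beta\langle fz_\beta,T_{\alpha\beta}(g)\rangle.
\end{align*}
By (B1),
$$\langle fz_\beta,T_{\alpha\beta}(g)\rangle=\langle z_\alpha\otimes fz_\beta,c(g\otimes z_\beta)\rangle=\langle c(z_\alpha\otimes fz_\beta),g\otimes z_\beta\rangle.$$
By the naturality of the braiding,
$$c(z_\alpha\otimes fz_\beta)=(\mult\otimes\id)(\id\otimes\sigma)\bigl(c(z_\alpha\otimes f)\otimes z_\beta\bigr).$$
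Now \eqref{trace} and Lemma \ref{content} give
$$\sum_\beta\kappa_\beta\langle fz_\beta,T_{\alpha\beta}(g)\rangle=v_0\langle\mult c(z_\alpha\otimes f),g\rangle=v_0\,x_j(\m)\langle z_\alpha f,g\rangle.$$
Therefore $h_\n(1-v_0x_j(\m))=h_\m$, and the result follows by induction.
\end{proof}

Let $\pi_\tau$ be the GNS representation of $\tau$, with cyclic vector $\Omega$. We define the \emph{Hardy space} $H^2$ as the closure of $\pi_\tau(\A)\Omega$. Propositions \ref{eigen} and \ref{hardy} say that its inner product is $\langle f,D_{v_0}^{-1}g\rangle$. So $H^2$ corresponds to the finite parameter $v_0$ in the family whose limit is $\F$.

\begin{proof}[Proof of Theorem \ref{maximum}]
(i) Define $W:\A\to H^2\otimes\F$ by the finite sum
$$Wg:=\sum_{\m}\sum_{f\in B_\m}(v_0)_\m\;\pi_\tau(f)\Omega\otimes v_0^{N/2}\pi_F(f)^*g,$$
with the convention $0^0=1$. By Proposition \ref{hardy}, \eqref{conv} and Proposition \ref{eigen},
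$$\|Wg\|^2=\sum_\m(v_0)_\m\bigl\langle g,(P_\m\star v_0^N)g\bigr\rangle=\bigl\langle g,(D_{v_0}\star v_0^N)g\bigr\rangle.$$
By the antipode axiom, $(v_0^NS)\star v_0^N$ is the unit for convolution. Hence
$$D_{v_0}\star v_0^N=\id\star(v_0^NS)\star v_0^N=\id,$$
and $W$ extends to an isometry $\F\to H^2\otimes\F$.

By Proposition \ref{hardy} again, its adjoint is given by
$$W^*(\pi_\tau(f)\Omega\otimes g)=f\cdot v_0^{N/2}g\qquad(f,g\in\A).$$
Thus $W^*(\pi_\tau(f)\otimes1)=\pi_F(f)W^*$ on $H^2\otimes\F$, and so
$$\pi_F(f)=W^*(\pi_\tau(f)\otimes1)W\qquad(f\in\A).$$
Since $\pi_\tau$ vanishes on $J$, the norm of any matrix over $\A$ in $\T$ is at most its norm in $\T/J$. The reverse inequality is trivial.

(ii) Let $\Theta$ be a unital completely positive map which agrees with $\pi$ on $\A$. By the Schwarz inequality, the operators $\Theta(z_\beta z_\beta^*)-\pi(z_\beta)\pi(z_\beta)^*$ are positive. By \eqref{p1} and $\pi(p_1)=0$, their sum is $-(1-Q)^{-1}\Theta(p_1)$, which is negative semidefinite. So they all vanish.

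Equality in the Schwarz inequality implies $\Theta(z_\beta y)=\pi(z_\beta)\Theta(y)$ for all $y\in\T$. Hence $\Theta(fg^*)=\pi(f)\pi(g)^*$ for $f,g\in\A$. These products span $\Pol$, so $\Theta=\pi$.

(iii) By (i), $J$ is a boundary ideal. Let $I$ be any boundary ideal, and $\pi$ a representation with kernel $J$. Then $\pi|_\A$ defines a unital completely contractive map on the image of $\A$ in $\T/I$. By Arveson's extension theorem \cite{Ar69}, it extends to a completely positive map on $\T/I$. By (ii), the composite of this map with $\T\to\T/I$ is $\pi$. Hence $I\subset J$.
\end{proof}

\subsection{The boundary as a homogeneous space}

We finish with one more passage to large weights. Let $w_L$ be the longest element of the Weyl group of $\mathfrak{l}$. Put $\gamma'_j:=w_L\gamma_j$ and $\Gamma:=\{\gamma'_1,\dots,\gamma'_r\}$.

\begin{theorem}\label{embedding}
The assignment
$$z_\beta\longmapsto(1-Q)^{-1/2}\sum_{j=1}^rt^{(1-j)/2}\,u_{\gamma_j'\beta}$$
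extends to an injective equivariant $*$-homomorphism $\T/J\to C(L_q)$.
\end{theorem}
\begin{proof}
Let $\psi_\n\in\A_\n$ be a unit lowest weight vector. Its weight is $\mu=\sum_jn_j\gamma_j'$. All limits below are taken as $n_k-n_{k+1}\to\infty$ for $k=1,\dots,r$, where $n_{r+1}=0$.

The simple summands of $V\otimes\A_\n$ have lowest weights of the form $\mu+\beta'$ with $\beta'\in\Sigma$, and no such weight occurs twice. Let $\zeta_{\beta\beta'}$ be the component of $z_\beta\otimes\psi_\n$ in the summand with lowest weight $\mu+\beta'$. We claim that
\begin{equation}\label{small}
\zeta_{\beta\beta'}\to0\quad\text{if $\beta\neq\beta'$ and one of $\beta,\beta'$ lies in $\Gamma$}.
\end{equation}
By (B2), the vector $c_{\A_\n,V}^{-1}(z_\beta\otimes\psi_\n)$ has norm $q^{-(\mu,\beta)}$. By (B1) and (B3), the operator $c_{\A_\n,V}c_{\A_\n,V}^*$ acts on the summand in question by $q^{2(\mu,\beta')}$ times a constant independent of $\n$. Therefore
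$$\|\zeta_{\beta\beta'}\|\leq\mathrm{const}\cdot q^{(\mu,\beta'-\beta)}.$$
We may assume that $\beta-\beta'$ is a sum of positive roots of $\mathfrak{l}$, since otherwise $\zeta_{\beta\beta'}=0$. We have
$$(\mu,\beta'-\beta)=\sum_{k=1}^r(n_k-n_{k+1})(\gamma_1'+\dots+\gamma_k',\beta'-\beta).$$
Each $\gamma_1'+\dots+\gamma_k'$ is a lowest weight for $\mathfrak{l}$, so the inner products on the right are non-negative. They are not all zero: if one of $\beta,\beta'$ is the long root $\gamma_j'$, then $(\gamma_j',\beta'-\beta)\neq0$. This proves \eqref{small}.

By Lemma \ref{pieri} and Proposition \ref{difference} (i), the map $\mult:V\otimes\A_\n\to\A$ kills all summands except those with $\beta'\in\Gamma$. On the summand with $\beta'=\gamma_j'$, it is $b_j(x(\n+\epsilon_j))^{1/2}$ times a unitary onto $\A_{\n+\epsilon_j}$. The adjoint of the multiplication $V\otimes\F\to\F$ is $g\mapsto\sum_\beta z_\beta\otimes z_\beta^*g$. Also,
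$$b_j(x(\n))\to s_j:=t^{1-j}/(1-Q).$$
By \eqref{small}, the vector $z_{\gamma'_j}\otimes\psi_\n$ is asymptotically a unit lowest weight vector of its summand. We conclude that $z_\beta\psi_\n\to0$ and $z_\beta^*\psi_\n\to0$ for $\beta\notin\Gamma$. We also conclude that, up to scalars of modulus one,
$$z_{\gamma_j'}\psi_\n=s_j^{1/2}\psi_{\n+\epsilon_j}+o(1),\qquad z_{\gamma_j'}^*\psi_\n=s_j^{1/2}\psi_{\n-\epsilon_j}+o(1).$$

It follows that $I:=\{y\in\T:y\psi_\n\to0\}$ is a proper closed two-sided ideal, and it contains $p_1$. In $\T/I$, we have $z_\beta=0$ for $\beta\notin\Gamma$, and the elements $s_j^{-1/2}z_{\gamma_j'}$ are unitary. Let $\alpha,\beta$ be distinct elements of $\Gamma$. The roots in $\Gamma$ are linearly independent, so only the term with $\alpha'=\alpha$, $\beta'=\beta$ survives in \eqref{wick} modulo $I$. Its coefficient is $q^{(\alpha,\beta)}=1$, by (B2). Hence $\T/I$ is commutative and has a character $\chi$. After twisting by an element of the maximal torus, we may assume that $\chi(z_{\gamma_j'})=s_j^{1/2}$ for all $j$.

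Now $(\chi\otimes\id)\varrho:\T\to C(L_q)$ is an equivariant $*$-homomorphism, given on the generators by the stated formula. Its kernel is a proper invariant ideal which contains $p_1$. By Corollary \ref{ideals}, the kernel is $J$.
\end{proof}

\begin{thebibliography}{BKV}

\bibitem[AE]{AE} J. Arazy and M. Engli\v{s}, \emph{Analytic models for commuting operator tuples on bounded symmetric domains}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem[Ar]{Ar69} W. Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. 123 (1969).

\bibitem[BGT]{BGT} O. Bershtein, O. Giselsson and L. Turowska, \emph{Maximum modulus principle for ``holomorphic functions'' on the quantum matrix ball}, J. Funct. Anal. 276 (2019).

\bibitem[BKV]{BKV} O. Bershtein, Ye. Kolisnyk and L. Vaksman, \emph{On a $q$-analog of the Wallach--Okounkov formula}, Lett. Math. Phys. 78 (2006).

\bibitem[FK]{FK} J. Faraut and A. Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. 88 (1990).

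\bibitem[Gi]{Gi} O. Giselsson, \emph{The universal $C^*$-algebra of the quantum matrix ball and its irreducible $*$-representations}, arXiv preprint (2018).

\bibitem[HK]{HK} I. Heckenberger and S. Kolb, \emph{The locally finite part of the dual coalgebra of quantized irreducible flag manifolds}, Proc. London Math. Soc. 89 (2004).

\bibitem[JT]{JT} J. Johansson and L. Turowska, \emph{The Shilov boundary for a $q$-analog of the holomorphic functions on the unit ball of $2\times2$ symmetric matrices}, Oper. Matrices 12 (2018).

\bibitem[KS]{KS} F. Knop and S. Sahi, \emph{Difference equations and symmetric polynomials defined by their zeros}, Internat. Math. Res. Notices (1996).

\bibitem[KOY]{KOY} A. Kuniba, M. Okado and Y. Yamada, \emph{A common structure in PBW bases of the nilpotent subalgebra of $U_q(\mathfrak{g})$ and quantized algebra of functions}, SIGMA 9 (2013).

\bibitem[NT]{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

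\bibitem[Ok]{Ok} A. Okounkov, \emph{Binomial formula for Macdonald polynomials and applications}, Math. Res. Lett. 4 (1997).

\bibitem[Oya]{Oya} H. Oya, \emph{Representations of quantized function algebras and the transition matrices from canonical bases to PBW bases}, arXiv preprint (2015).

\bibitem[PT]{PT} D. Proskurin and L. Turowska, \emph{Shilov boundary for ``holomorphic functions'' on a quantum matrix ball}, 2015.

\bibitem[PW]{PW} W. Pusz and S. L. Woronowicz, \emph{Twisted second quantization}, Rep. Math. Phys. 27 (1989).

\bibitem[Sa]{Sa} Y. Saito, \emph{Quantized coordinate rings, PBW-type bases and $q$-boson algebras}, J. Algebra 453 (2016).

\bibitem[Sch]{Sch} W. Schmid, \emph{Die Randwerte holomorpher Funktionen auf hermitesch symmetrischen R\"aumen}, Invent. Math. 9 (1969).

\bibitem[SZ]{SZ} D. Shklyarov and G. Zhang, \emph{Covariant $q$-differential operators and unitary highest weight representations for $U_q\mathfrak{su}_{n,n}$}, J. Math. Phys. 46 (2005).

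\bibitem[SV]{SV} S. Sinel'shchikov and L. Vaksman, \emph{On $q$-analogues of bounded symmetric domains and Dolbeault complexes}, Math. Phys. Anal. Geom. 1 (1998).

\bibitem[Ta]{Ta} T. Tanisaki, \emph{Modules over quantized coordinate algebras and PBW-bases}, J. Math. Soc. Japan 69 (2017).

\bibitem[Up]{Up} H. Upmeier, \emph{Toeplitz $C^*$-algebras on bounded symmetric domains}, Ann. of Math. 119 (1984).

\bibitem[Va1]{Va03} L. Vaksman, \emph{The maximum principle for ``holomorphic functions'' in the quantum ball}, Mat. Fiz. Anal. Geom. 10 (2003).

\bibitem[Va2]{Va10} L. Vaksman, \emph{Quantum bounded symmetric domains}, Transl. Math. Monogr. 238, Amer. Math. Soc., 2010.

\bibitem[Zw]{Zw} S. Zwicknagl, \emph{$R$-matrix Poisson algebras and their deformations}, Adv. Math. 220 (2009).

\end{thebibliography}
\end{document}
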